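\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gri}{\mathcal{O}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\eps}{\varepsilon}
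\newcommand{\nl}{\triangleleft}
\newcommand{\inv}{\big|_{q\to q^{-1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Reciprocity for submodule zeta functions]{A reciprocity law for local submodule zeta functions associated to arbitrary algebras of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that inverting the prime in a generic local submodule zeta function yields, up to an explicit factor, the zeta function of the submodules with semisimple reduction. This holds for every algebra of endomorphisms defined over a number field, with no nilpotency or homogeneity hypothesis, and contains the functional equations of Voll and of Lee and Voll. We deduce Voll's conjecture on the degrees of these zeta functions and a necessary and sufficient criterion for a functional equation. We also show that Voll's homogeneity condition is not necessary, even for ideal zeta functions of Lie rings of class three, whereas his ``near rectangle'' condition is.
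\end{abstract}
\maketitle

\section{Introduction}

\subsection{Submodule zeta functions for algebras of endomorphisms}\label{subsec:intro}
Let $k$ be a number field with ring of integers $\Gri$, let $\mcL$ be a free $\Gri$-module of rank $n\geq1$, and let $\mcE\subseteq\End_\Gri(\mcL)$ be a subalgebra, acting from the right. Put $\mcA=\mcE+\Gri\cdot 1$. Let $\Lri$ be a compact discrete valuation ring of any characteristic which is an $\Gri$-algebra, with uniformizer $\pi$. It lies over a nonzero prime ideal $\mfp$ of $\Gri$. We write $q=|\Gri/\mfp|$ and $Q=q^f=|\Lri/\pi\Lri|$. The local \emph{submodule zeta function} is
\[
\zeta=\zeta_{\mcE(\Lri)\curvearrowright\mcL(\Lri)}(s)=\sum_{\Lambda}|\mcL(\Lri):\Lambda|^{-s},
\]
where $\Lambda$ runs through the $\mcA(\Lri)$-submodules of finite index in $\mcL(\Lri)=\mcL\otimes_\Gri\Lri$. If $\mcL$ is a Lie lattice and $\mcE$ is generated by $\ad(\mcL)$, this is the \emph{ideal zeta function} $\zeta^\nl_{\mcL(\Lri)}(s)$.

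To include quiver representations we allow several variables. Fix nonzero orthogonal idempotents $\eps_1,\dots,\eps_m\in\mcA$ with sum $1$, and replace the summand above by
\[
\bT^\Lambda=\prod_{\iota=1}^m T_\iota^{\operatorname{length}_\Lri(\mcL(\Lri)\eps_\iota/\Lambda\eps_\iota)},\qquad T_\iota=Q^{-s_\iota}.
\]
The choice $m=1$, $T=Q^{-s}$ gives back the univariate function.

Voll \cite[Theorem~1.2]{V19} proved that $\zeta$ satisfies a functional equation upon inversion of $q$, for almost all $\mfp$, provided that $\mcE$ is nilpotent and satisfies a homogeneity condition. Lee and Voll \cite[Theorem~1.7]{LV} extended this to homogeneous nilpotent quiver representations. Without homogeneity the functional equation can fail \cite{dSW}. In this paper we determine the effect of inverting $q$ for every $\mcE$.

\begin{definition}
An $\mcA(\Lri)$-submodule $\Lambda$ of finite index in $\mcL(\Lri)$ is \emph{interior} if the $\mcA(\Lri)$-module $\Lambda/\pi\Lambda$ is semisimple. We write $\zeta^\circ=\sum_{\Lambda\text{ interior}}\bT^\Lambda$.
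\end{definition}

For nilpotent $\mcE$ the condition says that $\Lambda\mcE\subseteq\pi\Lambda$.

The series $\zeta^\circ$ turns out to be a submodule zeta function itself, up to a monomial. To describe it, let $V=\mcL\otimes k$, let $J$ be the radical of $\mcA_k=\mcA\otimes k$, and put $Z_i=\{v\in V\mid vJ^i=0\}$. Let $c$ be minimal with $Z_c=V$. By the Wedderburn--Malcev theorem, $\mcA_k=S\oplus J$ for a semisimple subalgebra $S$ containing the $\eps_\iota$. Choose $S$-submodules $V_j$ such that
\[
V=V_1\oplus\dots\oplus V_c,\qquad Z_i=\bigoplus_{j>c-i}V_j .
\]
An endomorphism has \emph{degree} $i$ if it maps each $V_j$ to $V_{j+i}$. Every $C\in J$ is a sum $C_1+\dots+C_{c-1}$ with $C_i$ of degree $i$, and we set
\[
C(t)=C_1+tC_2+\dots+t^{c-2}C_{c-1}.
\]
For almost all $\mfp$ these data have models over $\Lri$; see Section~\ref{sss:models}. For $t\in\Lri$, let $\mcA_t$ be the $\Lri$-algebra generated by $S(\Lri)$ and the $C(t)$, $C\in J(\Lri)$, and let $\zeta_t$ be its submodule zeta function on $\mcL(\Lri)$. Thus $\zeta_1=\zeta$.

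We need the following numerical invariants. Put
\[
n_\iota=\dim_k V\eps_\iota,\qquad \kappa_\iota=\sum_{i=0}^{c-1}\dim_k(V/Z_i)\eps_\iota,\qquad D=\sum_M\binom{[V\otimes\bar k:M]}{2},
\]
where $M$ runs through the simple $\mcA\otimes\bar k$-modules and $[V\otimes\bar k:M]$ is the composition multiplicity. Write $\bn=(n_\iota)$ and $\bk=(\kappa_\iota)$. Let $\ell$ be the composition length of the $\mcA(\Lri)$-module $\mcL(\Lri)/\pi\mcL(\Lri)$. If $\mcE$ is nilpotent, then $m=1$, $S=k$, $\ell=n$, $D=\binom n2$, and $\kappa=\sum_{i=0}^{c-1}N_i$ with $N_i=\dim V/Z_i$, as in \cite{V19}.

\begin{theorem}\label{thm:main}
Let $\mcE\subseteq\End_\Gri(\mcL)$ be any subalgebra. For almost all $\mfp$ and all $\Lri$ over $\mfp$,
\begin{equation}\label{equ:main}
\zeta\inv=(-1)^\ell Q^D\,\bT^{\bn}\,\zeta^\circ=(-1)^\ell Q^D\,\bT^{\bk}\,\zeta_\pi .
\end{equation}
\end{theorem}

The operation $q\to q^{-1}$ is the usual one. It inverts $Q$, the $T_\iota$, and the Frobenius eigenvalues in an explicit formula for $\zeta$. We recall it in Section~\ref{sss:invert}.

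Call $\mcA$ \emph{graded} if $S$ and the $V_j$ can be chosen so that $C_i\in J$ for all $C\in J$ and all $i$. Call it \emph{homogeneous} if they can be chosen so that $\mcA_k$ is generated by $S$ and elements of degree one. In either case we assume such a choice made. Homogeneous algebras are graded. For nilpotent $\mcE$, homogeneity is \cite[Condition~1.1]{V19}, up to finitely many primes.

\begin{corollary}\label{cor:criterion}
For almost all $\mfp$ and all $\Lri$ over $\mfp$, the quotient of $\zeta\inv$ by $\zeta$ is a constant multiple of a monomial in $\bT$ if and only if $\zeta_\pi=\zeta_1$. In this case
\begin{equation}\label{equ:funeq}
\zeta\inv=(-1)^\ell Q^D\,\bT^{\bk}\,\zeta.
\end{equation}
In particular, \eqref{equ:funeq} holds if $\mcA$ is homogeneous, whether or not $\mcE$ is nilpotent.
\end{corollary}

For two large classes of algebras we turn this criterion into a statement about modules. For a sublattice $\Lambda$, write $\gr\Lambda$ for the associated graded lattice with respect to the filtration $(Z_i)$.

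\begin{theorem}\label{thm:structure}
For almost all $\mfp$ and all $\Lri$ over $\mfp$, the following hold.
\begin{enumerate}
\item If $\mcA$ is graded, then \eqref{equ:funeq} holds if and only if $v\mcA(\Lri)=v\mcA_0$ for all $v\in\mcL(\Lri)$.
\item If $c\leq3$, then \eqref{equ:funeq} holds if and only if every graded $\mcA_0$-submodule of finite index in $\mcL(\Lri)$ is of the form $\gr\Lambda$ for an $\mcA(\Lri)$-submodule $\Lambda$.
\end{enumerate}
In both cases $\zeta_1\leq\zeta_\pi\leq\zeta_0$ coefficientwise, and \eqref{equ:funeq} is equivalent to $\zeta_1=\zeta_0$.
\end{theorem}

Voll raised the possibility that homogeneity is necessary for \eqref{equ:funeq}; see \cite[Sections~1.1 and~3]{V19}. It is not: Theorem~\ref{thm:counter} gives a counterexample which is a Lie ring of rank $8$ and class $3$. In the other direction, Theorem~\ref{thm:rectangle} answers \cite[Question~4.9]{V19} affirmatively. For graded $\mcA$, homogeneity is exactly what is needed for \eqref{equ:funeq} to hold for all direct powers of $\mcL$ (Corollary~\ref{cor:powers}).

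\begin{remark}
Theorem~\ref{thm:main} and Corollary~\ref{cor:criterion} apply to all algebras. If $\mcA$ is not graded and $c\geq4$, however, we have no module-theoretic reformulation of the equality $\zeta_\pi=\zeta_1$. The inequality behind Theorem~\ref{thm:structure} is false in general; see Section~\ref{subsec:tacnode}.
\end{remark}

\subsection{Applications I: normal subgroups of nilpotent groups}
Let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length $n$, with pro-$p$ completion $G_p$. Let $\zeta^\nl_{G,p}(s)$ enumerate its normal subgroups of $p$-power index. For odd $p$, an open subgroup $H\leq G_p$ is \emph{powerfully embedded} if $[H,G_p]\leq H^p$; cf.\ \cite{LM}.

\begin{corollary}
For almost all primes $p$,
\[
\zeta^\nl_{G,p}(s)\big|_{p\to p^{-1}}=(-1)^np^{\binom n2-ns}\sum_{H\text{ powerfully embedded in }G_p}|G_p:H|^{-s}.
\]
\end{corollary}

Indeed, there is a nilpotent Lie ring $\mcL$ such that, for large $p$, the group $G_p$ is $\mcL(\Z_p)$ with the Hausdorff product. Open normal subgroups $H$ are then the ideals of finite index, and the indices agree. Moreover, $[H,G_p]$ and $H^p$ are the ideals $[H,\mcL(\Z_p)]$ and $pH$; see \cite[Section~4]{GSS} and \cite[Chapter~10]{Kh}. So the corollary is a case of Theorem~\ref{thm:main}.

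\subsection{Applications II: degrees and leading coefficients}
Let $m=1$. The following was conjectured for nilpotent $\mcE$ in \cite[Conjecture~1.11]{V19}, and proved there in the homogeneous case.

\begin{corollary}\label{cor:degree}
For every $\mcE$, almost all $\mfp$, and all $\Lri$ over $\mfp$,
\[
\deg_T\zeta=-\kappa,\qquad \lim_{T\to\infty}T^\kappa\zeta=(-1)^\ell Q^{-D}.
\]
If there is $W\in\Q(X,T)$ with $\zeta=W(Q,T)$ for almost all $\mfp$ and all finite extensions $\Lri$ of $\Gri_\mfp$, then $\deg_XW=-D$.
\end{corollary}

\subsection{Context and related work}
The idea that inverting $p$ should enumerate ``interior'' ideals is due to du Sautoy and Woodward \cite[Chapter~4]{dSW}. Guided by Stanley's reciprocity theorem for cones \cite{St}, they introduced $p$-ideals and proposed a reciprocity for cone integrals, with hypotheses that were left partly unspecified; see the discussion in \cite[Sections~3.2 and~4.1]{V19}. Theorem~\ref{thm:main} establishes a reciprocity of the kind they envisaged.

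Our proof borrows three ideas. The matrix $\delta$ of Section~\ref{sss:interior}, and summation along its orbits, come from \cite{dSW,V19}. There $\delta$ has to rescale the generators of $\mcE$, which is the purpose of homogeneity. We use only that conjugation by $\delta$ contracts the radical, which is always true. Writing $\zeta$ as an integral over triangular matrices goes back to \cite{GSS}. The symmetry of integrals over smooth projective varieties is that of Denef and Meuser \cite{DM}, brought to this subject in \cite{V10}.

Outside the nilpotent setting, explicit formulae are known for semisimple algebras \cite{Sol} and for algebras with one generator \cite{R17}. Lee, Maglione, and Voll \cite{LMV} recently computed the zeta functions of a family of representations of forest quivers. Theorem~\ref{thm:main} applies to all of these. A recent use of cone reciprocity for zeta functions of reductive groups is in \cite{dS}.

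\subsection{Notation}
We write $K$ and $\F$ for the fraction field and the residue field of $\Lri$, and $\ord$ for the valuation with $\ord\pi=1$. Thus $|x|=Q^{-\ord x}$. Haar measure on $K^d$ gives $\Lri^d$ measure $1$. Maps act from the right and are composed from left to right. From now on $L=\mcL(\Lri)$.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:degree}}

\subsection{Proof of Theorem~\ref{thm:main}}
\subsubsection{Overview}
We first prove a reciprocity for integrals over domains given by inequalities $\ord g_j\geq0$, where the $g_j$ are weighted homogeneous of positive degrees: inverting $q$ makes the inequalities strict. We then write $\zeta$ as such an integral, over the algebra of $S$-linear maps that preserve the flag $(Z_i)$. The strict inequalities describe the interior submodules. Finally we identify these with the $\mcA_\pi$-submodules of $L$.

\subsubsection{Inverting $q$}\label{sss:invert}
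Let $\mcM\subseteq\C(X,\bT)$ be the ring generated by the Laurent polynomials and the elements $(1-\xi)^{-1}$, where $\xi=X^a\bT^{\mathbf b}\neq1$ is a Laurent monomial. Fix $q$. A sequence $(F_f)_{f\geq1}$ in $\C(\bT)$ is \emph{admissible} if it is given by a finite sum
\begin{equation}\label{equ:admissible}
F_f(\bT)=\sum_j\alpha_j^f\,W_j(q^f,\bT),\qquad \alpha_j\in\C^\times,\ W_j\in\mcM.
\end{equation}
The right-hand side makes sense for all integers $f\neq0$.

\begin{lemma}\label{lem:unique}
If the sum in \eqref{equ:admissible} vanishes for all $f\geq1$, then it vanishes for all $f\neq0$.
\end{lemma}

\begin{proof}
The $W_j$ have a common denominator which is nonzero at $X=q^f$ for all $f\neq0$. Multiplying by it gives a finite sum $\sum_\beta\beta^fP_\beta(\bT)$ over distinct $\beta\in\C^\times$. By Vandermonde's determinant, all $P_\beta$ vanish.
\end{proof}

So we may define $F_f\inv=F_{-f}(\bT^{-1})$. This is an involution of the ring of admissible sequences, and it is the operation of \cite[Remark~1.7]{V19} and \cite[Section~4]{R18}. We use two kinds of examples. Periodic sequences are admissible, and extend periodically to $f<0$. If $E$ is smooth and projective of pure dimension $r$ over $\F_q$, then the trace formula and Poincar\'e duality show that $|E(\F_{q^f})|$ is admissible and that
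\begin{equation}\label{equ:weil}
|E(\F_{q^f})|\inv=q^{-fr}|E(\F_{q^f})|;
\end{equation}
cf.\ \cite{DM}.

\subsubsection{Reciprocity for weighted homogeneous integrals}
Give the variables $x_1,\dots,x_d$ integer weights $w_1,\dots,w_d$, with $w_d=1$. Let $g_1,\dots,g_r$, where $r\geq1$, and $h_0,\dots,h_m$ be nonzero weighted homogeneous elements of $k(x_1,\dots,x_d)$. Put
\[
\mcI=\int_{\{x\in K^d\,\mid\,\ord g_j(x)\geq0\ \forall j\}}|h_0(x)|\prod_{\iota=1}^mT_\iota^{\ord h_\iota(x)}\,|dx|.
\]
Define $\mcI^\circ$ in the same way, using the inequalities $\ord g_j(x)>0$.

\begin{proposition}\label{prop:integral}
Assume that $\deg g_j>0$ for all $j$. Assume also that, for almost all $\mfp$ and all $\Lri$ over $\mfp$, the integral $\mcI$ converges for all sufficiently small positive $T_\iota$. Then, for almost all $\mfp$, the integrals $\mcI$ and $\mcI^\circ$ depend only on $\mfp$ and $f$, they are admissible, and
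\[
\mcI\inv=Q^d\,\mcI^\circ.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: integration along the orbits.} Substitute $x_d=t$ and $x_i=t^{w_i}y_i$ for $i<d$. Then $|dx|=|t|^{w-1}|dt||dy|$, where $w=\sum_iw_i$. We write $g_j(y)$ for $g_j(y,1)$, and similarly for the $h_\iota$. Let $e$ be a common multiple of the $\deg g_j$, and put
\[
\mu(y)=-\min_j\ord\big(g_j(y)^{e/\deg g_j}\big).
\]
The domain of $\mcI$ is given by $e\ord t\geq\mu(y)$, and that of $\mcI^\circ$ by $e\ord t>\mu(y)$. Integration over $\ord t=a$ contributes $(1-Q^{-1})z(Q,\bT)^a$, where
\[
z(X,\bT)=X^{-w-\deg h_0}\prod_\iota T_\iota^{\deg h_\iota}.
\]
Take the $T_\iota$ small and positive. Convergence forces $z(Q,\bT)<1$. Let $U$ be the positive $e$th root of this number. With $\omega$ running through the $e$th roots of unity, we have
\[
\sum_{ea\geq\mu}U^{ea}=\frac1e\sum_\omega\frac{(\omega U)^\mu}{1-\omega U},\qquad
\sum_{ea>\mu}U^{ea}=\frac1e\sum_\omega\frac{(\omega U)^{\mu+1}}{1-\omega U}.
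\]
Therefore
\begin{equation}\label{equ:average}
\mcI=\frac{1-Q^{-1}}e\sum_\omega\frac{H(\omega U)}{1-\omega U},\qquad
\mcI^\circ=\frac{1-Q^{-1}}e\sum_\omega\frac{\omega U\,H(\omega U)}{1-\omega U},
\end{equation}
where
\[
H(U)=\int_{K^{d-1}}|h_0(y)|\,U^{\mu(y)}\prod_\iota T_\iota^{\ord h_\iota(y)}\,|dy|.
\]
The integrals $H(\omega U)$ converge absolutely, because $\sum_{ea\geq\mu}U^{ea}\geq U^{\mu+e}$.

\emph{Step 2: resolution of singularities.} By Hironaka's theorem \cite{Hi}, there are a smooth projective $k$-variety $Y$, a birational morphism $Y\to\mathbb P^{d-1}$, and finitely many smooth prime divisors $E_i$ on $Y$ with normal crossings, such that:
\begin{itemize}
\item $Y\setminus\bigcup_iE_i$ maps isomorphically to an open subset of $\mathbb A^{d-1}$;
\item the form $h_0\,dy$ has divisor $\sum_i(\nu_i-1)E_i$, and $h_\iota$ has divisor $\sum_i\beta_{\iota i}E_i$ for $\iota\geq1$;
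\item the fractional ideal generated by the $g_j^{e/\deg g_j}$ is $\mathcal O_Y(\sum_i\mu_iE_i)$.
\end{itemize}
Here $\nu_i,\beta_{\iota i},\mu_i$ are integers of arbitrary sign. For a set $I$ of indices put $E_I=\bigcap_{i\in I}E_i$, with $E_\varnothing=Y$, and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$. After inverting finitely many primes, all this extends to a model over a localization of $\Gri$. In this model the $E_i$ have relative normal crossings, and each nonempty $E_I$ is smooth and projective of pure relative dimension $d-1-|I|$.

We compute $H$ as in \cite{De}. Up to null sets, $K^{d-1}$ is $Y(K)=Y(\Lri)$. Local coordinates identify the points reducing to a given point of $E_I^\circ(\F)$ with $(\pi\Lri)^{d-1}$, in such a way that the $E_i$, $i\in I$, are coordinate hyperplanes $u_i=0$. In these coordinates
\[
|h_0\,dy|=\prod_{i\in I}|u_i|^{\nu_i-1}|du|,\qquad \ord h_\iota=\sum_{i\in I}\beta_{\iota i}\ord u_i,\qquad \mu=\sum_{i\in I}\mu_i\ord u_i.
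\]
Put $\xi_i=X^{-\nu_i}U^{\mu_i}\prod_\iota T_\iota^{\beta_{\iota i}}$. Summing geometric series, and then using inclusion--exclusion, we get
\begin{align*}
H(U)&=Q^{1-d}\sum_I|E_I^\circ(\F)|\prod_{i\in I}\frac{(X-1)\xi_i}{1-\xi_i}\Big|_{X=Q}\\
&=Q^{1-d}\sum_I|E_I(\F)|\,\Phi_I(Q,\bT,U),\qquad\text{where }\ \Phi_I(X,\bT,U)=\prod_{i\in I}\frac{X\xi_i-1}{1-\xi_i}.
\end{align*}
The same formula holds for $H(\omega U)$. Convergence implies that the value of $\xi_i$ is less than $1$ whenever $E_i(\F)\neq\varnothing$.

\emph{Step 3: inversion.} Now regard $U$ as a variable. Directly from the definition,
\begin{equation}\label{equ:Phi}
\Phi_I(X^{-1},\bT^{-1},U^{-1})=X^{-|I|}\Phi_I(X,\bT,U).
\end{equation}
The functions
\[
W_I=\frac1e\sum_\omega\frac{\Phi_I(X,\bT,\omega U)}{1-\omega U},\qquad
W_I^\circ=\frac1e\sum_\omega\frac{\omega U\,\Phi_I(X,\bT,\omega U)}{1-\omega U}
\]
are rational in $X$, $\bT$, and $U^e$, with denominator $(1-U^e)\prod_{i\in I}(1-\xi_i^e)$. Substitute $z(X,\bT)$ for $U^e$. Neither $z$ nor any $\xi_i^e$ becomes the monomial $1$, since each takes a value less than $1$ for a suitable $\Lri$; for $\xi_i$, choose $\Lri$ with $E_i(\F)\neq\varnothing$. So we obtain elements $W_I,W_I^\circ\in\mcM$. Using \eqref{equ:Phi}, and replacing $\omega$ by $\omega^{-1}$ in the sum, we find
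\[
W_I(X^{-1},\bT^{-1})=-X^{-|I|}\,W_I^\circ(X,\bT).
\]
By \eqref{equ:average},
\[
\mcI=(Q-1)Q^{-d}\sum_I|E_I(\F)|\,W_I(Q,\bT),
\]
and the same holds for $\mcI^\circ$ with $W_I^\circ$ in place of $W_I$. Both are therefore admissible. With \eqref{equ:weil} we conclude that
\[
\mcI\inv=(1-Q)Q^{d-1}\sum_IQ^{-(d-1-|I|)}|E_I(\F)|\,\big(-Q^{-|I|}W_I^\circ(Q,\bT)\big)=Q^d\,\mcI^\circ.\qedhere
\]
\end{proof}

\subsubsection{Integral models}\label{sss:models}
Let $R\subseteq k$ be a principal ideal domain obtained from $\Gri$ by inverting a nonzero element. Put $\mcL_R=\mcL\otimes R$ and $\mcL_j=V_j\cap\mcL_R$. Let $S_R$ and $J_R$ be the intersections of $S$ and $J$ with $\End_R(\mcL_R)$. By inverting finitely many further primes we arrange the following.
\begin{enumerate}
\item[(a)] $\mcL_R=\bigoplus_j\mcL_j$ and $\mcA\otimes R=S_R\oplus J_R$.
\item[(b)] The $R$-algebra $S_R$ is separable. The multiplicities of the simple $S_R$-constituents of $\mcL_R$ are the same over $\bar k$ as over the algebraic closure of any residue field of $R$.
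\item[(c)] For $j<c$, the natural map $\mcL_j\to\Hom_R(J_R^{c-j},\mcL_c)$ is a split injection.
\end{enumerate}
For (b), note that $S_R$ becomes a product of matrix algebras over a finite extension of $R$ once enough primes are inverted. For (c), note that $V_j\cap Z_{c-j}=0$.

We consider only those $\Lri$ which are $R$-algebras. We write $S(\Lri)$, $J(\Lri)$, and $L_j$ for the base changes of $S_R$, $J_R$, and $\mcL_j$. Being separable over $\Lri$, the algebra $S(\Lri)$ is a product of matrix algebras over unramified extensions of $\Lri$; cf.\ \cite{DI}. Hence $S(\Lri)$-lattices are projective, and two of them are isomorphic if they become so over $K$. Since $S(\F)$ is semisimple and $J(\Lri)$ is a nilpotent ideal, an $S(\Lri)$-invariant sublattice $\Lambda$ of finite index in $L$ is an interior submodule if and only if
\begin{equation}\label{equ:interior}
\Lambda J(\Lri)\subseteq\pi\Lambda.
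\end{equation}

\subsubsection{Lattices and block triangular matrices}
Let
\[
B=\bigoplus_{i\leq j}\Hom_{S_R}(\mcL_i,\mcL_j)\subseteq\End_R(\mcL_R).
\]
This is an $R$-algebra, free of some rank $d$. Its formation commutes with base change, because the $\mcL_i$ are projective over $S_R$.

\begin{lemma}\label{lem:cosets}
The map $b\mapsto Lb$ induces a bijection from $B(\Lri)^\times\backslash B(K)^\times$ to the set of full $S(\Lri)$-invariant lattices in $L\otimes K$.
\end{lemma}

\begin{proof}
Each $Lb$ is invariant, and $Lb=Lb'$ if and only if $b'b^{-1}\in B(\Lri)^\times$. Let $\Lambda$ be invariant, and put $\Lambda^{(j)}=\Lambda\cap\bigoplus_{i\geq j}L_i\otimes K$. Then $\Lambda^{(j)}/\Lambda^{(j+1)}$ is a full $S(\Lri)$-lattice in $L_j\otimes K$, so it is isomorphic to $L_j$. By projectivity, an isomorphism lifts to an $S(\Lri)$-linear map $L_j\to\Lambda^{(j)}$. The sum of these maps is an element $b\in B(K)^\times$ with $Lb=\Lambda$.
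\end{proof}

Choose $R$-bases of the summands of $B$, and let $x_1,\dots,x_d$ be the resulting coordinates. Give the coordinates on $\Hom_{S_R}(\mcL_i,\mcL_j)$ the weight $c+1-i$, and number them so that $x_d$ has $i=c$. The corresponding scaling is $b\mapsto\lambda(t)b$, where $\lambda(t)$ acts on $\mcL_i$ as $t^{c+1-i}$.

Let $g_1,\dots,g_r$ consist of the coordinates $x_1,\dots,x_d$ and of the matrix entries of $bCb^{-1}$ that are not identically zero. Here $C$ runs through an $R$-basis of $J_R$, and matrices refer to a basis of $\mcL_R$ adapted to the $\mcL_j$. Since $C$ maps each $Z_i$ into $Z_{i-1}$, so does $bCb^{-1}$. Its block from $\mcL_i$ to $\mcL_j$ thus vanishes unless $j>i$. Replacing $b$ by $\lambda(t)b$ multiplies this block by $t^{j-i}$. Hence every $g_j$ is weighted homogeneous of \emph{positive} degree.

For $\Lambda=Lb$, the inequalities $\ord g_j(b)\geq0$ say that $\Lambda\subseteq L$ and $\Lambda J(\Lri)\subseteq\Lambda$. The strict inequalities say that $\Lambda\subseteq\pi L$ and $\Lambda J(\Lri)\subseteq\pi\Lambda$.

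Let $\rho(b)$ be the determinant of right multiplication by $b$ on $B$. Put $h_0=1/\rho$, and put $h_\iota(b)=\det(b|_{V\eps_\iota})$ for $\iota\geq1$. These functions are multiplicative, and hence weighted homogeneous. We have $\bT^{Lb}=\prod_\iota T_\iota^{\ord h_\iota(b)}$. If $\gamma$ denotes the measure of $B(\Lri)^\times$, then the coset $B(\Lri)^\times b$ has measure $\gamma|\rho(b)|$. Lemma~\ref{lem:cosets} and \eqref{equ:interior} now give
\begin{equation}\label{equ:IZ}
\mcI=\gamma\,\zeta,\qquad\mcI^\circ=\gamma\,\bT^{\bn}\zeta^\circ .
\end{equation}
The series $\zeta$ converges if all $T_\iota$ lie between $0$ and $Q^{-n}$, by comparison with the sum over all sublattices. So Proposition~\ref{prop:integral} applies.

It remains to invert $q$ in $\gamma=|B(\F)^\times|/|B(\F)|$. Let $M_a$ be the simple $S(\F)$-modules. Let $Q^{f_a}$ be the cardinality of the endomorphism field of $M_a$, and $n_{aj}$ the multiplicity of $M_a$ in $L_j/\pi L_j$. An element of $B(\F)$ is a unit if and only if its diagonal blocks are, so
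\[
\gamma=\prod_{a,j}\ \prod_{i=1}^{n_{aj}}\big(1-Q^{-if_a}\big).
\]
Under extension of scalars from $\F_q$ to $\F_{q^f}$, a simple module with endomorphism field $\F_{q^u}$ splits into $\gcd(f,u)$ distinct simple modules. Hence the data $(f_a,n_{aj})$, and with them $\ell$, depend on $f$ in a way that is periodic and invariant under $f\mapsto-f$. It follows that $\gamma^{-1}$ is admissible, and that $q$ is inverted in it by replacing $Q$ by $Q^{-1}$ in the product above. We have
\[
\ell=\sum_{a,j}n_{aj},\qquad d=\sum_af_a\sum_{i\leq j}n_{ai}n_{aj},\qquad D=\sum_af_a\binom{\sum_jn_{aj}}2,
\]
the last by (b). Thus $\sum_{a,j}f_a\binom{n_{aj}+1}2=d-D$, and
\[
\gamma^{-1}\inv=(-1)^\ell Q^{D-d}\gamma^{-1}.
\]
Together with \eqref{equ:IZ} and Proposition~\ref{prop:integral}, this shows that $\zeta$ is admissible and proves the first equality in \eqref{equ:main}.

\subsubsection{The interior submodules}\label{sss:interior}
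Let $\delta$ act on $L_j$ as $\pi^{c-j}$. It commutes with $S(\Lri)$, and
\begin{equation}\label{equ:delta}
\delta C\delta^{-1}=\pi\,C(\pi)\qquad\text{for all }C\in J(\Lri).
\end{equation}

\begin{lemma}
The map $\Lambda'\mapsto\Lambda'\delta$ is a bijection from the $\mcA_\pi$-submodules of finite index in $L$ to the interior submodules of $L$.
\end{lemma}

\begin{proof}
By \eqref{equ:interior} and \eqref{equ:delta}, it suffices to show that every interior $\Lambda$ is contained in $L\delta$. Let $v=v_1+\dots+v_c\in\Lambda$ with $v_j\in L_j$. We prove that $v_j\in\pi^{c-j}L_j$ by induction on $j$; for $j=c$ there is nothing to prove. Let $j<c$ and $C\in J_R^{c-j}$. Then $vC\in\pi^{c-j}\Lambda\subseteq\pi^{c-j}L$. We have $v_iC=0$ for $i>j$, and $v_i\in\pi^{c-j}L$ for $i<j$ by induction. Hence $v_jC\in\pi^{c-j}L$ for all such $C$, and (c) yields $v_j\in\pi^{c-j}L_j$.
\end{proof}

The determinant of $\delta$ on $L\eps_\iota$ is $\pi^{\kappa_\iota-n_\iota}$. Hence $\bT^{\bn}\zeta^\circ=\bT^{\bk}\zeta_\pi$. This completes the proof of Theorem~\ref{thm:main}.\qed

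\subsection{Proof of Corollary~\ref{cor:degree}}
Fix $\mfp$ as in Theorem~\ref{thm:main}. Write $F_f(T)$ and $F_f^\dagger(T)$ for the admissible sequences $\zeta$ and $\zeta_\pi$. By Lemma~\ref{lem:unique}, the identity
\begin{equation}\label{equ:allf}
F_{-f}(T^{-1})=(-1)^{\ell}q^{fD}T^\kappa F_f^\dagger(T)
\end{equation}
holds for all $f\neq0$. Here $\ell$ is an even periodic function of $f$.

Elements of $\mcM$ have Laurent expansions in $T$ with coefficients in $\mcM\cap\C(X)$, and these are compatible with the substitutions $X=q^f$, $f\neq0$. So each Laurent coefficient of $F_f^\dagger$ is admissible. We have $F_f^\dagger=1+O(T)$ for $f>0$, and hence also for $f<0$, by Lemma~\ref{lem:unique}. Replacing $(f,T)$ by $(-f,T^{-1})$ in \eqref{equ:allf} gives
\[
T^\kappa F_f(T)=(-1)^\ell q^{-fD}\big(1+O(T^{-1})\big),
\]
which proves the first two assertions.

Now suppose that $F_f=W(q^f,T)$ for all $f>0$. Clearing the denominator of $W$ and using Lemma~\ref{lem:unique}, we get $F_{-f}=W(q^{-f},T)$ for all large $f$. So, for a suitable sign, the function
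\[
W^\dagger(X,T)=\pm X^{-D}T^{-\kappa}W(X^{-1},T^{-1})
\]
specializes to $F^\dagger_f$ at $X=q^f$ for infinitely many $f>0$. Its Laurent coefficients in $T$ are elements of $\Q(X)$ that take integer values at infinitely many integers, so they are polynomials. Hence $W^\dagger\in1+T\,\Q[X][[T]]$. In the ring $\Q[X][[T]]$ the element $X$ is prime and does not divide $W^\dagger$. It follows that $W^\dagger$ has neither a zero nor a pole along $X=0$. This says that $\deg_XW=-D$.\qed

\section{Necessary and sufficient conditions for functional equations}

We keep the notation of Section~\ref{sss:models}. Note that $(CC')(t)=t\,C(t)C'(t)$ for $C,C'\in J(\Lri)$. So, to generate $\mcA_t$ over $S(\Lri)$, it suffices to let $C$ run through a set of algebra generators of $J(\Lri)$.

\subsection{Proof of Corollary~\ref{cor:criterion}}
The power series $\zeta_\pi$ and $\zeta_1$ both have constant term $1$. If their quotient is a constant multiple of a monomial, they are therefore equal. Theorem~\ref{thm:main} now gives the criterion and \eqref{equ:funeq}.

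Suppose that $\mcA$ is graded. Then $J(\Lri)$ is the direct sum of its parts $J_i$ of degree $i$, and $\mcA_t$ is generated by $S(\Lri)$ and the $t^{i-1}J_i$. In particular,
\begin{equation}\label{equ:chain}
\mcA_0\subseteq\mcA_\pi\subseteq\mcA_1=\mcA(\Lri).
\end{equation}
If $\mcA$ is homogeneous, then $\mcA_0=\mcA_1$ for almost all $\mfp$, and so $\zeta_\pi=\zeta_1$.\qed

\subsection{Graded algebras}
We prove Theorem~\ref{thm:structure} for graded $\mcA$. The inequalities $\zeta_1\leq\zeta_\pi\leq\zeta_0$ follow from \eqref{equ:chain}. If $\zeta_1=\zeta_0$, then $\zeta_1=\zeta_\pi$.

If $\zeta_1\neq\zeta_0$, choose an $\mcA_0$-submodule $\Lambda$ of minimal finite index which is not $\mcA_1$-invariant. The $\mcA_0$-submodule $\Lambda'=\pi^{-1}\Lambda\cap L$ strictly contains $\Lambda$, so it is $\mcA_1$-invariant. Hence
\[
\Lambda\cdot\pi\mcA_1\subseteq\pi\Lambda'\subseteq\Lambda.
\]
The algebra $\mcA_\pi$ is generated by $\mcA_0$ and elements of $\pi\mcA_1$. So $\Lambda$ is counted by $\zeta_\pi$ but not by $\zeta_1$, and $\zeta_1\neq\zeta_\pi$.

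Thus \eqref{equ:funeq} holds if and only if $\zeta_1=\zeta_0$, that is, if and only if every $\mcA_0$-submodule of finite index is $\mcA_1$-invariant. This is certainly the case if $v\mcA_1=v\mcA_0$ for all $v$. The converse follows from $v\mcA_0=\bigcap_{r\geq0}(v\mcA_0+\pi^rL)$.\qed

\begin{corollary}\label{cor:powers}
Let $\mcA$ be graded, and let it act diagonally on the direct powers $\mcL^r$. Then $\mcA$ is homogeneous if and only if, for every $r\geq1$, the zeta function of $\mcL^r$ satisfies its functional equation \eqref{equ:funeq} for almost all $\mfp$. It suffices to test $r=n$.
\end{corollary}

\begin{proof}
Homogeneity passes to $\mcL^r$, so one direction is Corollary~\ref{cor:criterion}. For the other, apply Theorem~\ref{thm:structure}(1) to an element $v\in L^n$ whose components form a basis of $L$. This gives $\mcA_0=\mcA(\Lri)$. Comparing ranks, we see that $S$ and the elements of degree one generate $\mcA_k$.
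\end{proof}

\subsection{Algebras with $c\leq3$}
We prove the rest of Theorem~\ref{thm:structure}. If $c\leq2$, then $C(t)=C$ for all $t$, and $\mcA_0=\mcA_1$. So let $c=3$. Each $C\in J_R$ has three blocks $C^{12},C^{23},C^{13}$, and $C(t)$ has the blocks $C^{12},C^{23},tC^{13}$.

If $\Lambda$ is $\mcA_t$-invariant, then $\gr\Lambda$ is $\mcA_0$-invariant, and $\bT^\Lambda=\bT^{\gr\Lambda}$. Fix a graded $\mcA_0$-submodule $\Gamma=\Gamma_1\oplus\Gamma_2\oplus\Gamma_3$ of finite index. An $S(\Lri)$-invariant lattice $\Lambda\subseteq L$ with $\gr\Lambda=\Gamma$ determines maps
\[
\varphi\in\Hom_{S(\Lri)}(\Gamma_1,L_2/\Gamma_2),\qquad\psi\in\Hom_{S(\Lri)}(\Gamma_2,L_3/\Gamma_3).
\]
Their graphs are the image of $\Lambda$ in $L/L_3$ and the intersection $\Lambda\cap(L_2\oplus L_3)$, respectively. Since $\Gamma_1$ is projective, every pair $(\varphi,\psi)$ arises from exactly $|\Hom_{S(\Lri)}(\Gamma_1,L_3/\Gamma_3)|$ lattices.

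An element $v_1+v_2+v_3$ of $\Lambda$ is sent by $C(t)$ to $v_1C^{12}+(v_2C^{23}+tv_1C^{13})$. So $\Lambda$ is $\mcA_t$-invariant if and only if
\begin{equation}\label{equ:linear}
C^{12}\psi-\varphi\,C^{23}=t\,C^{13}\quad\text{in }\Hom_\Lri(\Gamma_1,L_3/\Gamma_3)
\end{equation}
for all $C$ in a basis of $J_R$. The left-hand sides define an $\Lri$-linear map $\partial$ of the pair $(\varphi,\psi)$. Let $\theta(\Gamma)$ be the class of the tuple $(C^{13})_C$ in the cokernel of $\partial$. The system \eqref{equ:linear} has $|\ker\partial|$ solutions if $t\,\theta(\Gamma)=0$, and none otherwise. Therefore
\[
\zeta_t=\sum_{\Gamma:\ t\,\theta(\Gamma)=0}a(\Gamma)\,\bT^\Gamma,
\]
with positive integers $a(\Gamma)$ that do not depend on $t$. This proves $\zeta_1\leq\zeta_\pi\leq\zeta_0$. It also shows that $\zeta_1=\zeta_0$ if and only if all $\theta(\Gamma)$ vanish, which is the condition in Theorem~\ref{thm:structure}(2).

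It remains to show that $\zeta_1\neq\zeta_\pi$ if some $\theta(\Gamma)$ is nonzero. Choose such a $\Gamma$ of minimal index; it is not $L$. Then $\Gamma'=\pi^{-1}\Gamma\cap L$ is a strictly larger graded $\mcA_0$-submodule. So \eqref{equ:linear} has a solution $(\varphi',\psi')$ for $\Gamma'$ and $t=1$. Restrict $\varphi'$ and $\psi'$ to $\Gamma_1$ and $\Gamma_2$, and compose them with the maps $L_j/\Gamma_j'\to L_j/\Gamma_j$ induced by multiplication by $\pi$. The result solves \eqref{equ:linear} for $\Gamma$ and $t=\pi$. Thus $\pi\theta(\Gamma)=0\neq\theta(\Gamma)$, and $\zeta_1\neq\zeta_\pi$.\qed

\section{Ideal zeta functions of nilpotent Lie rings}

Let $\mcL=\mcL_1\oplus\dots\oplus\mcL_c$ be a graded Lie ring with $\mcL_c\neq0$, and let $\mcE$ be generated by the maps $\ad(u)\colon v\mapsto[v,u]$. Assume that no nonzero element of $\mcL_j$, $j<c$, commutes with $\mcL_1$. Repeated bracketing with $\mcL_1$ then shows that $Z_i=\bigoplus_{j>c-i}\mcL_j\otimes\Q$. Hence $\mcA$ is graded, and $\mcA_0$ is generated by $1$ and $\ad(\mcL_1)$. By Theorem~\ref{thm:structure}(1), for almost all $p$ and all $\Lri$ over $p$, the function $\zeta^\nl_{\mcL(\Lri)}$ satisfies \eqref{equ:funeq} if and only if
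\begin{equation}\label{equ:lie}
[v,L]\subseteq v\mcA_0\qquad\text{for all }v\in L.
\end{equation}

\subsection{A functional equation without homogeneity}
Let $\mcL$ be given by
\[
\mcL_1=\langle x_0,x_1,x_2\rangle_\Z,\qquad\mcL_2=\langle y_1,y_2,w\rangle_\Z,\qquad\mcL_3=\langle z_1,z_2\rangle_\Z
\]
and the brackets
\begin{gather*}
[x_0,x_i]=y_i,\qquad[y_i,x_i]=z_i\qquad(i=1,2),\\
[y_1,x_0]=z_2,\qquad[y_2,x_0]=z_1,\qquad[x_1,w]=z_2.
\end{gather*}
All brackets of basis elements not determined by these and antisymmetry are zero. For reasons of degree, the Jacobi identity need only be checked on $(x_0,x_1,x_2)$, where it reads $[y_1,x_2]=[y_2,x_1]$. Both sides vanish. Bracketing with $x_0$ and $x_1$ shows that no nonzero element of $\mcL_1$ or $\mcL_2$ commutes with $\mcL_1$.

\begin{theorem}\label{thm:counter}
The algebra generated by $\ad(\mcL)$ is not homogeneous, for any choice of generators and complements. Nevertheless, for almost all $p$ and all $\Lri$ over $p$,
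\[
\zeta^\nl_{\mcL(\Lri)}(s)\inv=Q^{28-17s}\,\zeta^\nl_{\mcL(\Lri)}(s).
\]
\end{theorem}

\begin{proof}
The map $\ad(w)$ kills $Z_2$ and has image in $Z_1$. So its component of degree one vanishes for every choice of the $V_j$. If $\mcA$ were homogeneous, $\ad(w)$ would therefore lie in $J^2$. Now $J^2$ is spanned by the maps $v\mapsto[[v,x_i],x_j]$. For each of them, the $z_2$-coefficient of the image of $x_1$ equals the $z_1$-coefficient of the image of $x_2$. Indeed, both are $-1$ if $i=j=0$, and $0$ otherwise. For $\ad(w)$ these coefficients are $1$ and $0$. So $\mcA$ is not homogeneous.

We verify \eqref{equ:lie}. Since $\ad(y_i)$ is a commutator of elements of $\ad(\mcL_1)$, we need only show that $[v,w]\in v\mcA_0$. This is trivial if the component of $v$ in $L_1$ is zero. Otherwise write this component as $\pi^rv'$ with $v'$ primitive. Then $[v,w]\in\pi^rL_3$.

One of $[v',x_0]$ and $[v',x_1]$ is a primitive vector $y=\alpha y_1+\beta y_2$. The elements
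\[
[y,x_1]=\alpha z_1,\qquad[y,x_2]=\beta z_2,\qquad[y,x_0]=\beta z_1+\alpha z_2
\]
span $L_3$, because $\alpha$ or $\beta$ is a unit. Hence $v\mcA_0\supseteq[[v,L_1],L_1]=\pi^rL_3$, as required. Finally, $n=8$, $D=28$, and $\kappa=8+6+3=17$.
\end{proof}

\subsection{Amalgams of Lie rings of maximal class}
For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$, let $\mcL_\lambda$ be the Lie ring with basis $x_0$ and $x_{i,j}$, where $1\leq i\leq r$ and $1\leq j\leq\lambda_i$. Its only nontrivial brackets are $[x_0,x_{i,j}]=x_{i,j+1}$ for $j<\lambda_i$. The partition is a \emph{near rectangle} if all its parts are equal to $\lambda_1$ or to $1$. In that case \eqref{equ:funeq} holds for almost all $p$, by \cite[Theorem~4.8]{V19}. The converse was asked for in \cite[Question~4.9]{V19}, following \cite[Proposition~4.75]{dSW}.

\begin{theorem}\label{thm:rectangle}
If $\lambda$ is not a near rectangle, then, for almost all $p$ and all $\Lri$ over $p$, the function $\zeta^\nl_{\mcL_\lambda(\Lri)}$ satisfies no functional equation with a monomial factor upon inversion of $q$.
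\end{theorem}

\begin{proof}
Put $c=\lambda_1$, and choose $i_0$ with $1<\lambda_{i_0}<c$. Give $x_0$ degree $1$ and $x_{i,j}$ degree $c-\lambda_i+j$. This is a grading of $\mcL_\lambda$, and no nonzero homogeneous element of degree less than $c$ commutes with both $x_0$ and $x_{1,1}$.

The part of degree one is spanned by $x_0$ and the $x_{i,1}$ with $\lambda_i=c$. So $x_0\mcA_0$ lies in the span of $x_0$ and the $x_{i,j}$ with $\lambda_i=c$. It does not contain $[x_0,x_{i_0,1}]=x_{i_0,2}$. Thus \eqref{equ:lie} fails, and Corollary~\ref{cor:criterion} finishes the proof.
\end{proof}

\section{Further examples}

\subsection{Quiver representations}
Given a representation of a finite quiver by free $\Gri$-modules of finite rank, let $\mcL$ be their direct sum. Let the $\eps_\iota$ be the projections to the nonzero summands, and let $\mcE$ be generated by these and the maps attached to the arrows. Then $\zeta$ is the multivariate zeta function of \cite{LV}. If the representation is nilpotent, then $S=k^m$, $\ell=n$, and $D=\sum_\iota\binom{n_\iota}2$. The homogeneous case of Corollary~\ref{cor:criterion} is then \cite[Theorem~1.7]{LV}. Theorem~\ref{thm:main} applies to all representations, nilpotent or not.

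As a simple instance, let $P$ be a finite poset, $\mcL=\Z^P$, and $\mcE$ the incidence algebra of $P$. Submodules of finite index correspond to $P$-partitions, and interior ones to strict $P$-partitions. Here $\ell=|P|$ and $D=0$, and Theorem~\ref{thm:main} becomes Stanley's reciprocity theorem for $P$-partitions \cite{St}.

\subsection{Failure of the inequality $\zeta_1\leq\zeta_\pi$}\label{subsec:tacnode}
Let
\[
\mcL=\Z[x,y]/\big((y^2-x^4)+(x,y)^5\big),
\]
and let $\mcE$ be generated by multiplication by $x$ and by $y$. The monomials $x^i$ and $x^iy$ of degree at most $4$ form a basis. Multiplication by $x$ shows that $c=5$, and that we may take $V_j$ to be spanned by the basis monomials of degree $j-1$. Then $\zeta_t$ enumerates the ideals of
\[
\Lri[x,y]/\big((y^2-t^2x^4)+(x,y)^5\big).
\]

Consider ideals of colength $5$. The number of those containing $x^4$ does not depend on $t$. For any other such ideal, $x$ generates the maximal ideal of the quotient ring $H$. Hence
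\[
H=\Lri[x]/(x^5,\ \pi-a_1x-\dots-a_4x^4)
\]
for unique $a_i$ in a fixed set of representatives of $\F$, and all $Q^4$ choices occur. The ideal is then determined by the image of $y$, which may be any element of $xH$ with square $t^2x^4$. For odd $p$ there are $2Q^2$ such elements if $t=1$, namely those in $\pm x^2+x^3H$. If $t=\pi$ there are $Q^2$, namely those in $x^3H$.

So the coefficient of $T^5$ in $\zeta_1-\zeta_\pi$ is $Q^6$. The inequality $\zeta_1\leq\zeta_\pi$ of Theorem~\ref{thm:structure} therefore does not extend to all algebras. Corollary~\ref{cor:criterion} still applies, and this one coefficient shows that, for almost all $p$, the zeta function satisfies no functional equation.

\begin{thebibliography}{99}

\bibitem{DI} F.~DeMeyer and E.~Ingraham, \emph{Separable algebras over commutative rings}, Lecture Notes in Math. 181, Springer, 1971.

\bibitem{De} J.~Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. \textbf{109} (1987), 991--1008.

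\bibitem{DM} J.~Denef and D.~Meuser, \emph{A functional equation of Igusa's local zeta function}, Amer. J. Math. \textbf{113} (1991), 1135--1152.

\bibitem{dS} M.~du Sautoy, \emph{Zeta functions of quasi-split reductive algebraic groups over local fields}, arXiv:2611.03470.

\bibitem{dSW} M.~du Sautoy and L.~Woodward, \emph{Zeta functions of groups and rings}, Lecture Notes in Math. 1925, Springer, 2008.

\bibitem{GSS} F.~Grunewald, D.~Segal, and G.~Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{Hi} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem{Kh} E.~I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge Univ. Press, 1998.

\bibitem{LMV} S.~Lee, J.~Maglione, and C.~Voll, \emph{Strong uniformity of integral representation zeta functions of forest quivers}, arXiv:2612.05568.

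\bibitem{LV} S.~Lee and C.~Voll, \emph{Zeta functions of integral nilpotent quiver representations}, Int. Math. Res. Not. IMRN (2023); arXiv:2006.12346.

\bibitem{LM} A.~Lubotzky and A.~Mann, \emph{Powerful $p$-groups. I. Finite groups}, J. Algebra \textbf{105} (1987), 484--505.

\bibitem{R17} T.~Rossmann, \emph{Enumerating submodules invariant under an endomorphism}, Math. Ann. \textbf{368} (2017), 391--417.

\bibitem{R18} T.~Rossmann, \emph{Stability results for local zeta functions of groups, algebras, and modules}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 435--444.

\bibitem{Sol} L.~Solomon, \emph{Zeta functions and integral representation theory}, Adv. Math. \textbf{26} (1977), 306--326.

\bibitem{St} R.~P. Stanley, \emph{Combinatorial reciprocity theorems}, Adv. Math. \textbf{14} (1974), 194--253.

\bibitem{V10} C.~Voll, \emph{Functional equations for zeta functions of groups and rings}, Ann. of Math. (2) \textbf{172} (2010), 1181--1218.

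\bibitem{V19} C.~Voll, \emph{Local functional equations for submodule zeta functions associated to nilpotent algebras of endomorphisms}, Int. Math. Res. Not. IMRN (2019); arXiv:1602.07025.

\end{thebibliography}

\end{document}
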